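\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}\LARGE
Sylvester's Problem in Three Dimensions:\\
An Upper Bound for Volumes of Random Tetrahedra
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Four uniform random points in a three-dimensional convex body of volume one span a random
tetrahedron. Its expected volume is conjectured to be largest when the body is a tetrahedron,
where it equals $0.01739\ldots$ We show that it is always less than $1/50$. Equivalently, five
uniform random points in any convex body in $\R^3$ are in convex position with probability
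greater than $9/10$. This does not prove the conjecture, but it reduces the excess of the upper
bound over the conjectured value from $57$ percent to $15$ percent.

The proof uses a representation of the area of a random triangle, valid in every planar convex
body, as a scale mixture of one fixed distribution.
\end{abstract}

\section{Introduction}

Let $Q$ be a planar convex body, and let $A$ be the area of the triangle spanned by three
independent uniform points of $Q$, divided by the area of $Q$. The moments $a_k=a_k(Q)=\E A^k$
are affine invariants. Four random points of $Q$ form a convex quadrilateral with probability
$1-4a_1$, and Sylvester's problem asks for the extreme values of this probability. It was solved
in 1917 by Blaschke \cite{blaschke}, who proved the first two of the inequalities
\begin{equation}\label{eq:planar}
\frac{35}{48\pi^2}\le a_1\le\frac1{12},\qquad a_2\le\frac1{72}.
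\end{equation}
For the third, see \cite{ccg}. Ellipses attain the lower bound, and triangles attain both upper
bounds.

In space only half of the answer is known. Let $K\subset\R^3$ be a convex body of volume one, let
$X_1,X_2,\dots$ be independent uniform points of $K$, and write $V_K$ for the volume of the
tetrahedron with vertices $X_1,\dots,X_4$. The points $X_1,\dots,X_5$ are in convex position with
probability $1-5\,\E V_K$. Groemer \cite{groemer} showed that ellipsoids minimize $\E V_K$, and
Irlbeck and Kabluchko \cite{ik} recently proved that they maximize the probability of convex
position for any number of points. We are concerned with the other half: {\it How large can
$\E V_K$ be?}

The simplex conjecture asserts that the maximum is attained by a tetrahedron $T$. By results of
Buchta and Reitzner \cite{br} and of Mannion \cite{mannion},
\begin{equation}\label{eq:tetra}
\E V_T=\frac{13}{720}-\frac{\pi^2}{15\,015}=0.017398\ldots,
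\end{equation}
which corresponds to the probability $0.9130\ldots$ of convex position. We do not prove the
conjecture. Our main result is a bound which exceeds \eqref{eq:tetra} by less than $15$ percent.

\begin{theorem}\label{th:main}
Every convex body $K\subset\R^3$ of volume one satisfies
$$\E V_K<\frac1{50}.$$
Equivalently, five independent uniform points of $K$ are in convex position with probability
greater than $9/10$.
\end{theorem}

Dalla and Larman \cite{dl} proved the simplex conjecture for $d$-dimensional polytopes with at
most $d+2$ vertices. Campi, Colesanti and Gronchi \cite{ccg} found restrictions on possible
maximizers, and B\'ar\'any and Buchta \cite{bb} obtained an asymptotic version for a large number
of points. The best earlier bound for all $K$ that we know of comes from the second moment. One
has $\E V_K^2=\frac23\det\Cov(X_1)=\frac23L_K^6$, where $L_K$ is the isotropic constant. The
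maximum of $L_K$ was determined in a recent preprint, whose result we use as stated there.

\begin{lemma}[OpenAI \cite{openai}]\label{lem:second}
In every dimension, simplices maximize the isotropic constant among convex bodies. In particular,
every convex body $K\subset\R^3$ of volume one satisfies
$$\E V_K^2\le\E V_T^2=\frac3{4\,000}.$$
\end{lemma}

The Cauchy--Schwarz inequality then gives $\E V_K\le0.02738\ldots$ When many even moments of a
random volume are available, a polynomial majorant of the absolute value does much better, as
Kunis, Reichenwallner and Reitzner \cite{krr} showed for a random simplex in a tetrahedron. With
the second moment alone, no pointwise majorant improves on Cauchy--Schwarz. We show instead that
the polynomial $\frac1{80}+10x^2$, which is not a majorant of $|x|$, acts as one on average.

\begin{prop}\label{prop:main}
Every convex body $K\subset\R^3$ of volume one satisfies
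$$\E V_K<\frac1{80}+10\,\E V_K^2 .$$
\end{prop}

Since $\frac1{80}+\frac3{400}=\frac1{50}$, Theorem \ref{th:main} follows from this proposition and
Lemma \ref{lem:second}. The proposition itself does not depend on Lemma \ref{lem:second}. It also
proves the conjectured inequality for every body with $L_K\le\frac3{10}$, because then
$\E V_K<0.01736$. For comparison, the isotropic constants of the ball, the cube and the
tetrahedron are $0.277\ldots$, $0.288\ldots$ and $0.322\ldots$

To prove Proposition \ref{prop:main}, we condition on the plane through three vertices and show
that neither the base nor the height of the random tetrahedron is too concentrated. For the base
we need the following planar result. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{th:planar}
For every planar convex body $Q$, the normalized area $A$ has the same distribution as
$\frac12BUS$. Here $B,U,S$ are independent, $B$ has density $6b(1-b)$ on $[0,1]$, $U$ is uniform
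on $[0,1]$, and $S$ is a positive bounded random variable with $\E S^{-1}=2$. Moreover,
\begin{equation}\label{eq:third}
\frac{a_3}{a_1}\ \ge\ \frac54\Big(\frac{a_2}{a_1}\Big)^2
+\frac{15}4\Big(\frac{a_2}{a_1}-\frac2{15}\Big)_+^2 .
\end{equation}
\end{theorem}

Section \ref{sec:planar} contains the proof of Theorem \ref{th:planar}. In Section
\ref{sec:proof} we estimate the height and combine the two results with a count of the facets
spanned by five random points.

For the Blaschke--Petkantschin formula and other background from integral geometry, see Schneider
and Weil \cite[Chapters 7 and 8]{sw}.

\section{Moments of the Area of Random Triangles}\label{sec:planar}

The uniform factor in Theorem \ref{th:planar} comes from a monotonicity property of concave
functions.

\begin{lemma}\label{lem:mono}
Let $\ell$ be positive and concave on a bounded interval $(a,b)$, and zero elsewhere. Then
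$$I(y)=\int_a^b\ell(t)^2\,\ell\Big(t+\frac y{\ell(t)}\Big)\,dt$$
is nonincreasing for $y>0$.
\end{lemma}

\begin{proof}
Fix $y>0$ and put $\tau(t)=t+y/\ell(t)$. The function $(b-t)\ell(t)$ is strictly log-concave, so
$\tau(t)=b$ holds for at most two values of $t$. The Bernstein polynomials of $\ell$ on $[a,b]$
are concave and uniformly bounded, vanish at $a$ and $b$, and converge to $\ell$ locally uniformly
on $(a,b)$. By dominated convergence we may therefore assume that $\ell$ is smooth on $[a,b]$ and
vanishes at both endpoints. Then $\ell$ is Lipschitz on $\R$, and
$$I'(y)=\int_a^b\ell(t)\,\ell'(\tau(t))\,dt .$$

Let $c$ be a maximum point of $\ell$. If $\tau\ge c$ everywhere, the integrand is nonpositive and
we are done. Otherwise, since $\tau(t)\to\infty$ as $t\to b$, there is a largest $t_0$ with
$\tau(t_0)=c$. It satisfies $t_0<c$. Put $\ell_0=\ell(t_0)$.

For $t<t_0$ we have $\ell'(\tau(t))\le\ell'(t)$. This follows from concavity if $\tau(t)<b$, and
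from $\ell'(t)\ge0$ if $\tau(t)>b$. Hence
\begin{equation}\label{eq:left}
\int_a^{t_0}\ell(t)\,\ell'(\tau(t))\,dt\le\frac{\ell_0^2}2 .
\end{equation}

For $t>t_0$ we have $\tau(t)>c$, and so $\ell'(\tau(t))\le0$. We claim that
\begin{equation}\label{eq:claim}
\ell(t)\ge\min\{\ell_0,\ell(\tau(t))\}\,\tau'(t).
\end{equation}
If $t\le c$, then $\tau'(t)\le1$ and $\ell(t)\ge\ell_0$. If $\tau(t)\ge b$, the right-hand side
vanishes. In the remaining case put $\eta=-y\ell'(t)/\ell(t)^2\ge0$. Then $\tau'(t)=1+\eta$, while
concavity gives $\ell(\tau(t))\le(1-\eta)\ell(t)$. This proves \eqref{eq:claim}. We multiply it by
$\ell'(\tau(t))$ and substitute $v=\ell(\tau(t))$ to get
$$\int_{t_0}^b\ell(t)\,\ell'(\tau(t))\,dt\le-\int_0^{\ell(c)}\min\{\ell_0,v\}\,dv
\le-\frac{\ell_0^2}2 .$$
Adding \eqref{eq:left} yields $I'(y)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:planar}]
Assume that $Q$ has area one, and let $Z_1,Z_2,Z_3$ be the three random points. Denote by
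$\ell_\theta(t)$ the length of the chord of $Q$ on the line
$\{x: x_1\cos\theta+x_2\sin\theta=t\}$. It is concave in $t$ on its support.

If $s_1,s_2$ are the coordinates of two points $z_1,z_2$ along the line joining them, the
Blaschke--Petkantschin formula reads
$$dz_1\,dz_2=|s_1-s_2|\,ds_1\,ds_2\,dt\,d\theta,\qquad \theta\in[0,\pi).$$
Thus the line $G$ through $Z_1,Z_2$ has density $\ell_\theta(t)^3/3$. If $\ell$ is the length of
$Q\cap G$, then $B=\|Z_1-Z_2\|/\ell$ has density $6b(1-b)$ and is independent of $G$ and $Z_3$. We
obtain
$$A=\tfrac12BY,\qquad Y=\ell\cdot\dist(Z_3,G),$$
with $B$ and $Y$ independent.

Given $G$, the variable $Y$ has density
$\big(\ell_\theta(t+y/\ell)+\ell_\theta(t-y/\ell)\big)/\ell$ at $y>0$. Its unconditional density
is therefore
$$\psi(y)=\frac13\int_0^{2\pi}\!\!\int\ell_\theta(t)^2\,
\ell_\theta\Big(t+\frac y{\ell_\theta(t)}\Big)\,dt\,d\theta ,$$
where the inner integral extends over $\{\ell_\theta>0\}$. By Lemma \ref{lem:mono}, $\psi$ is
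nonincreasing. Since $\ell_\theta(t)^3/3$ is a probability density on $[0,\pi)\times\R$, dominated
convergence gives $\psi(0+)=2$.

Now we use Khinchine's representation of monotone densities. Let $S$ have the distribution
$-y\,d\psi(y)$ on $(0,\infty)$. Then $US$ has density $\psi$, and $\E S^{-1}=\psi(0+)=2$. This
proves the first assertion.

Write $\mu_k=\E S^k$. The first three moments of $B$ are $\frac12,\frac3{10},\frac15$, so
$$\mu_1=8a_1,\qquad \mu_2=40a_2,\qquad \mu_3=160a_3 .$$
Put $z=\mu_2/\mu_1$, and pass to the probability measure with density $S/\mu_1$. Under this
measure $S$ has variance $\mu_3/\mu_1-z^2$, the reciprocal $S^{-1}$ has variance
$2/\mu_1-1/\mu_1^2$, and their covariance is $1-z/\mu_1$. By the Cauchy--Schwarz inequality,
$$(z-\mu_1)^2\le\Big(\frac{\mu_3}{\mu_1}-z^2\Big)(2\mu_1-1).$$
Blaschke's bound in \eqref{eq:planar} says that $\mu_1\le\frac23$. Consequently
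\begin{equation}\label{eq:q}
20\,\frac{a_3}{a_1}=\frac{\mu_3}{\mu_1}\ \ge\ q(z):=z^2+3\Big(z-\frac23\Big)_+^2,
\qquad\text{where } z=5\,\frac{a_2}{a_1},
\end{equation}
and this is \eqref{eq:third}.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

By Brunn's theorem, the square root of the area of parallel sections of $K$ is concave on its
support. The next lemma turns this into an estimate for the height of the random tetrahedron. Its
proof follows the standard method of comparison with squares of affine functions; see Fradelizi
and Gu\'edon \cite{fg} for a general form of that method.

\begin{lemma}\label{lem:height}
Let $g\ge0$ be a function on $[0,\infty)$ which vanishes outside an interval $[0,c]$, $c>0$, and
whose square root is concave on $[0,c]$. Suppose that $g(0)\ge1$ and
$\kappa=\int_0^\infty g(v)\,dv\le1$. Then
$$\int_0^\infty(v-v^2)\,g(v)\,dv\ \le\ \frac{2\kappa}9-\frac{1-(1-4\kappa)_+^2}{45}.$$
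\end{lemma}

\begin{proof}
Put $P(v)=v-v^2-\frac29=-(v-\frac13)(v-\frac23)$. For $\lambda>0$ let
$$C(\lambda)=\int_0^\lambda\Big(1-\frac v\lambda\Big)^2P(v)\,dv
=\frac{\lambda^2}{12}-\frac{\lambda^3}{30}-\frac{2\lambda}{27}.$$
The derivative $C'$ has no real zero, so $C$ is decreasing, and $C(\frac23)=-\frac1{45}$. Let
$\lambda_0=\min\{3\kappa,\frac23\}$ and $g_0(v)=(1-v/\lambda_0)_+^2$. We first show that
\begin{equation}\label{eq:cone}
\int_0^\infty gP\le C(\lambda_0).
\end{equation}

{\it Case 1: $g(\frac13)\le g_0(\frac13)$.} The function $\sqrt{g(v)}-(1-v/\lambda_0)$ is concave
on $[0,c]$ and nonnegative at $0$. If $c>\frac13$, it is nonpositive at $\frac13$. Hence there is
a point $v_0\in[0,\frac13]$ with $g\ge g_0$ on $[0,v_0)$ and $g\le g_0$ on $(v_0,\infty)$. In
particular both functions vanish beyond $\frac23$. We have $P\le P(v_0)\le0$ on $[0,v_0]$ and
$P\ge P(v_0)$ on $[v_0,\frac23]$. Therefore
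$$\int_0^\infty(g-g_0)P\le P(v_0)\int_0^\infty(g-g_0)
=P(v_0)\Big(\kappa-\frac{\lambda_0}3\Big)\le0,$$
which is \eqref{eq:cone}.

{\it Case 2: $g(\frac13)>g_0(\frac13)$.} Let $h$ be the affine function with $h(0)=1$ and
$h(\frac13)=\sqrt{g(1/3)}$. By concavity, $g\ge h^2$ on $[0,\frac13]$ and $g\le h_+^2$ on
$[\frac13,\infty)$. The signs of $P$ give
\begin{equation}\label{eq:affine}
\int_0^\infty gP\le\int_0^{2/3}h_+^2P .
\end{equation}
Put $\beta=h(\frac23)$. If $\beta<0$, then $h$ vanishes at some $\lambda\in(\lambda_0,\frac23)$,
and the right-hand side of \eqref{eq:affine} is $C(\lambda)\le C(\lambda_0)$. If
$0\le\beta\le2$, it equals
$$\frac{1+2\beta+3\beta^2}{27}-\frac{4(1+3\beta+6\beta^2)}{405}-\frac{4(1+\beta+\beta^2)}{81}
=\frac{\beta^2-2\beta-9}{405},$$
which is at most $-\frac1{45}\le C(\lambda_0)$. If $\beta>2$, then $g(v)\ge(1+\frac32v)^2$ on
$[0,\frac13]$, and so
$$\int_0^{1/3}g\ge\frac{19}{36},\qquad \int_0^{1/3}gP\le-\frac{89}{2\,160}.$$
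Since $P\le\frac1{36}$ and $\kappa\le1$, we get
$\int_0^\infty gP\le-\frac{89}{2\,160}+\frac{17}{36^2}<-\frac1{45}$. This completes the proof of
\eqref{eq:cone}.

It remains to check that $-45\,C(\lambda_0)\ge1-(1-4\kappa)_+^2$. For $\kappa\ge\frac29$ the
left-hand side is $1$. For $\kappa<\frac29$ the difference of the two sides is
$\kappa\big(2-\frac{71}4\kappa+\frac{81}2\kappa^2\big)$, and the quadratic factor has negative
discriminant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $H$ be the plane through $X_1,X_2,X_3$. Almost surely it meets the interior of $K$. Let
$Q=K\cap H$, write $|Q|$ for its area, and let $F$ and $1-F$ be the volumes of the two parts into
which $H$ divides $K$. Put
$$p=4F(1-F)\in[0,1].$$

The mean of $p$ is found by counting facets, as in Efron \cite{efron}. The convex hull of five
random points has six facets if they are in convex position, and four otherwise. Its expected
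number of facets is thus $6-10\,\E V_K$. On the other hand, each of the ten triples spans a facet
with probability $\E\big(F^2+(1-F)^2\big)=1-\frac12\E p$. Hence
\begin{equation}\label{eq:efron}
\E p=\frac45+2\,\E V_K\ \ge\ \frac45 .
\end{equation}

Next we write
$$V_K=\tfrac13A'Y',\qquad Y'=|Q|\cdot\dist(X_4,H),$$
where $A'$ is the area of the triangle $X_1X_2X_3$ divided by $|Q|$. Given $H$, the variables $A'$
and $Y'$ are independent. By the Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{sw}, the
conditional density of $(X_1,X_2,X_3)$ on $Q^3$ is proportional to the area of the triangle. With
$a_k=a_k(Q)$ this means
$$\E(A'\mid H)=\frac{a_2}{a_1},\qquad \E(A'^2\mid H)=\frac{a_3}{a_1}.$$
Take $z$ and $q=q(z)$ from \eqref{eq:q}, and put $m=5q/(6z)$. Then
\begin{equation}\label{eq:cond}
\begin{split}
\E(V_K-10V_K^2\mid H)&\le\E\Big(\frac z{15}\,Y'-\frac q{18}\,Y'^2\Bigm|H\Big)\\
&=\frac{2z^2}{25q}\ \E\big(mY'-(mY')^2\bigm|H\big).
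\end{split}
\end{equation}
By \eqref{eq:planar} we have $z\le2\pi^2/21<0.94$. The quantity $m$ increases with $z$. It equals
$\frac59$ at $z=\frac23$ and is less than $0.99$ at $z=0.94$. Thus $m_*=\max\{m,\frac59\}$ lies in
$[\frac59,1]$.

Consider the side of $H$ on which $K$ has volume $F$. Let $f(t)$ be the area of the parallel
section of $K$ at distance $t\ge0$ on this side. The function
$$g(v)=\frac{m_*}{m\,|Q|}\ f\Big(\frac v{m\,|Q|}\Big)$$
is $m_*$ times the contribution of this side to the conditional density of $mY'$. It satisfies the
assumptions of Lemma \ref{lem:height}, with $g(0)=m_*/m\ge1$ and $\kappa=m_*F$. The same holds on
the other side, with $1-F$ in place of $F$. Since $m_*\ge\frac12$,
$$(1-4m_*F)_+^2+\big(1-4m_*(1-F)\big)_+^2\le(1-2F)^2=1-p .$$
Adding the two estimates of Lemma \ref{lem:height} and dividing by $m_*$, we find
\begin{equation}\label{eq:height}
\E\big(mY'-(mY')^2\bigm|H\big)\le\frac29-\frac{1+p}{45\,m_*}.
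\end{equation}

We insert \eqref{eq:height} into \eqref{eq:cond}. For $z\le\frac23$ we have $z^2/q=1$ and
$m_*=\frac59$, so the resulting bound is the same as for $z=\frac23$. We may therefore assume
$z=(2+x)/3$ with $x\ge0$. Then $m_*=m$ and $q=\frac49N$, where $N=1+x+x^2$, and we obtain
\begin{equation}\label{eq:phi}
\E(V_K-10V_K^2\mid H)\le\frac4{225}\big((1-p)\,\Phi_1(x)+p\,\Phi_2(x)\big)
\end{equation}
with
$$\Phi_j(x)=\frac{z^2}q-\frac{3j\,z^3}{25\,q^2}
=\frac{(2+x)^2}{4N}-\frac{9j\,(2+x)^3}{400\,N^2},\qquad j=1,2 .$$
Expanding gives the identities
\begin{align*}
400N^2\Big(\frac{83}{100}-\Phi_1(x)\Big)&=4-28x+150x^2+173x^3+232x^4,\\
200N^2\Big(\frac{67}{100}-\Phi_2(x)\Big)&=6-24x+6x^2+27x^3+84x^4 .
\end{align*}
The first polynomial is positive for $x\ge0$, because $4-28x+150x^2$ has no real zero. The second
is convex for $x\ge0$, so it lies above its tangent at $x=\frac13$, which is
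$\frac29+\frac{13}9x$. Hence $\Phi_1\le\frac{83}{100}$ and $\Phi_2\le\frac{67}{100}$.

Finally we take expectations in \eqref{eq:phi} and use \eqref{eq:efron}:
$$\E V_K-10\,\E V_K^2\le\frac4{225}\Big(\frac{83}{100}-\frac{16}{100}\,\E p\Big)
\le\frac4{225}\cdot\frac{351}{500}=\frac{39}{3\,125}<\frac1{80}.$$
This proves the proposition.
\end{proof}

Together with Lemma \ref{lem:second}, this gives
$$\E V_K<\frac1{80}+10\cdot\frac3{4\,000}=\frac1{50},$$
and Theorem \ref{th:main} is proved.

\end{document}
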